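\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\gfs}{g_{\mathrm{FS}}}
\newcommand{\ie}{\emph{i.e.} }

\begin{document}

\title[Singularities of anti-complexified Ricci flow]{Cohomogeneity-one solutions of anti-complexified Ricci flow: finite-time singularities in dimension four}
\author{Claude}
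\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-complexified Ricci flow of L\^e and Wang is the gradient flow of the Nijenhuis energy on the space of almost complex structures compatible with a fixed symplectic form. We show that on a compact manifold this flow can become singular in finite time, and that this happens already in dimension four.

Our examples are $\SU$-invariant flows on $\CP^2$. We rewrite the reduced equations in terms of two torsion functions, prove that their nonnegativity is preserved, and deduce an a priori estimate that every smooth solution with nonnegative torsion must obey near the fixed point. We then exhibit initial data for which this estimate fails after an arbitrarily short time. The data are uniformly equivalent to the Fubini--Study metric and integrable outside a small ball, and for any given $r<\infty$ their Nijenhuis tensors can be made arbitrarily small in $L^r$. Taking products gives singular flows in every even dimension greater than two.
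\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Anti-complexified Ricci flow and K\"ahler structures}
Let $(M,\omega)$ be a compact symplectic manifold. An almost complex structure $J$ is \emph{compatible} with $\omega$ if $g=\omega(\cdot,J\cdot)$ is a Riemannian metric; we then also call $g$ compatible. Such structures always exist, and $g$ is K\"ahler exactly when the Nijenhuis tensor $N_J$ vanishes. A natural way to search for a best compatible structure is therefore to decrease the \emph{Nijenhuis energy}
\[
\mathcal{E}(J)=\int_M |N_J|^2\,\mathrm{vol}_g .
\]
Blair and Ianus \cite{BI} showed that its critical points are the structures whose Ricci tensor is $J$-invariant. L\^e and Wang \cite{LW} introduced the downward gradient flow, which keeps $\omega$ fixed and evolves the metric by
\[
\partial_t g=-\Ric+\Ric(J\cdot,J\cdot). \tag{ACRF}\label{eq:acrf}
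\]
They named it the \emph{anti-complexified Ricci flow} and proved that it has a unique solution for a short time. We write $T(J_0)\in(0,\infty]$ for the maximal existence time of the solution starting at $J_0$.

\subsection{The long-time existence problem}
The first question about \eqref{eq:acrf} is whether $T(J_0)$ is always infinite. As far as we know, this has remained open since the flow was introduced in 2001.

The usual sources of singularities are absent. The volume form does not change, so nothing shrinks homothetically. The class $[\omega]$ does not change either, so there is no cohomological bound on the existence time as in K\"ahler--Ricci flow. Moreover, compatible structures are the sections of a bundle whose fibres are contractible symmetric spaces of nonpositive curvature. The analogy with the Eells--Sampson theorem \cite{ES} might therefore suggest that solutions exist for all time. We will show that they need not, even when the energy is arbitrarily small.

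\subsection{Cohomogeneity-one flows}
Our approach comes from the work of Haskins and Nordstr\"om \cite{HN} on solitons in the Laplacian flow of closed $\mathrm{G}_2$-structures. They impose a cohomogeneity-one symmetry and promote the components of the torsion to unknowns in their own right. In the new variables they find inequalities that are preserved by the evolution, and these decide which solutions are complete.

We apply the same three steps to $\SU$-invariant almost K\"ahler structures on $\CP^2$, where the torsion is the Nijenhuis tensor. The difference is that we work with the flow itself rather than its solitons. The reduced system is then a parabolic equation coupled to an ODE, and the preserved inequalities give the ODE a sign.

\subsection{Main results of the paper}

\subsubsection*{The reduced system}
The group $\SU$ acts on $\CP^2=\C^2\cup\CP^1$ with a fixed point $o$, a singular orbit $\CP^1$, and principal orbits $S^3$ labelled by $s\in(0,1)$. In a suitable invariant coframe the Fubini--Study form is $\omega=d(s\sigma_1)$. Let $G$ be the group generated by $\SU$ and the maps $z\mapsto iz$ and $z\mapsto\bar z$ of $\C^2$. Any $G$-invariant compatible metric has the form
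\begin{equation}\label{eq:metric}
g=\frac{ds^2}{\Theta}+\Theta\,\sigma_1^2+s\left(e^{u}\sigma_2^2+e^{-u}\sigma_3^2\right)
\end{equation}
for functions $\Theta>0$ and $u$ of $s$. The Fubini--Study metric $\gfs$ has $\Theta=s(1-s)$ and $u=0$. Writing $'$ for $\partial_s$, we define the \emph{torsion functions}
\begin{equation}\label{eq:torsion}
\nu_\pm=2\sinh u\pm\Theta u' .
\end{equation}
The function $\nu_+$ determines $N_J$. We call $g$ \emph{positive} if $u>0$, $\nu_+\ge0$ and $\nu_-\ge0$ on $(0,1)$.

\begin{mtheorem}\label{mthm:positive}
If a solution of \eqref{eq:acrf} on $\CP^2$ starts at a positive $G$-invariant metric, then it remains $G$-invariant and positive throughout its lifetime. Along such a solution $\Theta(s,t)$ is nondecreasing in $t$ for each $s$.
\end{mtheorem}

\subsubsection*{An a priori estimate}
The next result limits how long a smooth solution can keep $u$ large close to the fixed point.

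\begin{mtheorem}\label{mthm:estimate}
Let $g(t)$, $0\le t\le T$, be a smooth positive $G$-invariant solution of \eqref{eq:acrf} on $\CP^2$. Suppose that $\Theta(s,0)\ge s$ for $0<s\le\delta$. Then
\[
\frac1T\int_0^T\sqrt{\tanh\tfrac12u(\delta,t)}\;dt\le14\left(\frac{2\delta}{T}\right)^{1/4}.
\]
\end{mtheorem}

The constant does not depend on the initial data. Roughly, the theorem says that $u(\delta,t)$ is on average at most of order $(\delta/T)^{1/2}$.

\subsubsection*{Finite-time singularities}
Positivity also gives a lower bound. If initially $\Theta=\kappa s$ between $s=\delta$ and some fixed orbit, then for a definite time $u(\delta,t)$ stays at least of order $\delta^{2/\kappa}$. For $\kappa>4$ and small $\delta$ the two bounds are incompatible, and we obtain our main result.

\begin{mtheorem}\label{mthm:singular}
Let $\omega$ be the Fubini--Study form on $\CP^2$. Given $1\le r<\infty$, $\epsilon>0$ and a neighbourhood $U$ of $o$, there is a smooth compatible almost complex structure $J_0$, with metric $g_0$, such that
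\begin{enumerate}
\item $\frac1{10}\gfs\le g_0\le10\,\gfs$;
\item $J_0$ is integrable outside $U$, and $\|N_{J_0}\|_{L^r}<\epsilon$;
\item $T(J_0)<\epsilon$.
\end{enumerate}
In particular, anti-complexified Ricci flow on $\CP^2$ develops finite-time singularities from initial data of arbitrarily small energy.
\end{mtheorem}

Note that $r$ may exceed the scale-invariant exponent $4$. So even a bound on $N_J$ in a subcritical Lebesgue norm, together with uniform equivalence to $\gfs$, gives no lower bound for the existence time.

\begin{mtheorem}\label{mthm:products}
Let $X$ be any compact K\"ahler manifold. Given $1\le r<\infty$ and $\epsilon>0$, the product symplectic form on $\CP^2\times X$ has a compatible $J_0$ with $\|N_{J_0}\|_{L^r}<\epsilon$ and $T(J_0)<\epsilon$. Hence finite-time singularities occur on simply connected compact symplectic manifolds of every dimension $2n\ge4$.
\end{mtheorem}

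The range of dimensions is optimal, since on a surface every $J$ is integrable and the flow is constant. We prove that the solutions cannot be continued smoothly, but we do not determine their blow-up rate or a singularity model.

\subsection{Organisation of the paper}
Section~\ref{s:flow} recalls what we need about the flow and discusses earlier work. Section~\ref{s:invariant} describes the invariant structures, their behaviour at the singular orbits and their torsion. Section~\ref{s:equations} derives the reduced equations and the evolution of the torsion functions, and proves Theorem~\ref{mthm:positive}. Section~\ref{s:estimate} proves Theorem~\ref{mthm:estimate}; the main step is to find a flux whose only positive source term is controlled by the growth of $\Theta$. Section~\ref{s:singular} constructs the initial data and proves Theorems~\ref{mthm:singular} and~\ref{mthm:products}. Section~\ref{s:comparison} compares these results with what is known for related flows.

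\section{The anti-complexified Ricci flow}\label{s:flow}

\subsection{Short-time existence and symmetries}
Apart from the maximum principle, the only analytic result we quote is the following.

\begin{theorem}[L\^e--Wang \cite{LW}]\label{thm:LW}
Let $J_0$ be a smooth compatible almost complex structure on a compact symplectic manifold. Then \eqref{eq:acrf} has a unique smooth solution starting at $J_0$, defined on a maximal interval $[0,T(J_0))$ with $T(J_0)>0$.
\end{theorem}

\begin{lemma}\label{lem:symmetry}
Let $g(t)$ be the solution starting at $J_0$ on a compact $(M,\omega)$.
\begin{enumerate}
\item If a diffeomorphism $\Phi$ satisfies $\Phi^*\omega=\pm\omega$ and $\Phi^*g(0)=g(0)$, then $\Phi^*g(t)=g(t)$ for all $t$.
\item If $(X,J_X)$ is a compact K\"ahler manifold, then $T(J_0\oplus J_X)\le T(J_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A metric is compatible with $\omega$ if and only if it is compatible with $-\omega$, and \eqref{eq:acrf} is unchanged when $J$ is replaced by $-J$. So $\Phi^*g(t)$ is a solution with the same initial value, and uniqueness applies.

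(ii) The Ricci tensor of $X$ is $J_X$-invariant, so $J(t)\oplus J_X$ is the solution on the product for $t<T(J_0)$. If that solution existed beyond $T(J_0)$, then $J(t)$ would converge smoothly as $t\to T(J_0)$. By Theorem~\ref{thm:LW} it could then be continued, which is a contradiction.
\end{proof}

\subsection{Earlier work}
Since every K\"ahler structure is a fixed point, \eqref{eq:acrf} is degenerate for reasons beyond diffeomorphism invariance, and even short-time existence is delicate. For left-invariant structures on Lie groups the flow is an ODE, and it belongs to the class of flows studied by Lauret \cite{Lauret}. Evans \cite{Evans} showed that the infimum of $\mathcal E$ is zero whenever $[\omega]$ is rational, so minimisers need not exist. That result leaves open whether the flow degenerates in finite or infinite time.

Finite-time singularities are known for some neighbouring flows. He and Li \cite{HL} found them for the harmonic heat flow of almost complex structures, in which the metric is fixed and $\omega$ varies. Lauret and Will \cite{LaW} found them for the symplectic curvature flow of Streets and Tian \cite{ST} on a noncompact $8$-dimensional Lie group. Neither result applies to \eqref{eq:acrf}.

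\section{\texorpdfstring{$\SU$-invariant almost K\"ahler structures on $\CP^2$}{SU(2)-invariant almost K\"ahler structures on CP2}}\label{s:invariant}

\subsection{The principal orbits}
On $\C^2\setminus\{0\}\subset\CP^2$ define
\[
s=\frac{|z|^2}{1+|z|^2},\qquad
\sigma_1=\frac{2\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)}{|z|^2},\qquad
\zeta=\sigma_2+i\sigma_3=\frac{2(z_1dz_2-z_2dz_1)}{|z|^2}.
\]
The coframe $(ds,\sigma_1,\sigma_2,\sigma_3)$ is $\SU$-invariant, and $d\sigma_i=\sigma_j\wedge\sigma_k$ for $(ijk)$ a cyclic permutation of $(123)$. The function $s$ extends smoothly to $\CP^2$, with $s=0$ at $o$ and $s=1$ on the line at infinity. We normalise the Fubini--Study form as
\[
\omega=d(s\sigma_1)=ds\wedge\sigma_1+s\,\sigma_2\wedge\sigma_3 .
\]

The maps $z\mapsto iz$ and $z\mapsto\bar z$ extend to $\CP^2$. They act on the coframe by the signs $(+,+,-,-)$ and $(+,-,+,-)$ respectively. Thus every element of $G$ sends $\omega$ to $\pm\omega$, and every $G$-invariant metric is diagonal in this coframe. A diagonal invariant metric is compatible with $\omega$ exactly when it has the form \eqref{eq:metric}. The volume form is then $s\,ds\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$.

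\subsection{Smooth extension over the singular orbits}
The general theory of smooth extension is described in \cite{EW}. We need only the following, which can be checked directly.

\begin{lemma}\label{lem:smooth}\hfill
\begin{enumerate}
\item If \eqref{eq:metric} is a smooth metric on $\CP^2$, then $u$ and $\Theta/(s(1-s))$ extend to smooth functions on $[0,1]$. At both endpoints they take the values $0$ and $1$ respectively. For a smooth family of metrics the extensions are jointly smooth.
\item Let $\Theta>0$ and $u$ be smooth on $(0,1)$. Suppose that $\Theta=s$ near $0$, that $\Theta=s(1-s)$ near $1$, and that $u/(s(1-s)^2)$ extends smoothly to $[0,1]$. Then \eqref{eq:metric} is a smooth metric on $\CP^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the curve $z=(x,0)$, $x\in\R\cup\{\infty\}$. Near $x=0$ use the coordinates $(z_1,z_2)$, and near $x=\infty$ use $(1/z_1,z_2/z_1)$. Along the curve the four real coordinate directions, scaled to unit length for $\gfs$, give a smooth frame. In this frame $g$ is diagonal, with entries
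\[
\frac{s(1-s)}{\Theta},\qquad\frac{\Theta}{s(1-s)},\qquad e^u,\qquad e^{-u}.
\]
These are smooth in $x$, respectively $1/x$, and they are even because $-1\in\SU$. By Whitney's theorem on even functions \cite{Whitney} they are smooth functions of $s\in[0,1]$, and the same holds with parameters.

The circle of diagonal matrices in $\SU$ fixes the points $x=0$ and $x=\infty$, and at each it rotates both complex coordinate lines nontrivially. So at these points the first two entries agree, as do the last two. Each pair has product $1$, hence all entries equal $1$.

(ii) If $u=0$, then near $o$ the metric is a constant multiple of the Euclidean metric in the coordinates $z/\sqrt{1+|z|^2}$, and near infinity it is $\gfs$. A nonzero $u$ adds the tensor
\[
s(\cosh u-1)\,|\zeta|^2+s\sinh u\,\operatorname{Re}(\zeta^2).
\]
Both coefficients are smooth multiples of $s^2(1-s)^2$. The $1$-form
\[
s(1-s)\zeta=\frac{2(z_1dz_2-z_2dz_1)}{(1+|z|^2)^2}
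\]
is smooth on $\CP^2$ and vanishes on both singular orbits: in coordinates $z=(1,\xi)/v$ it equals $2\bar v^2(1+|\xi|^2+|v|^2)^{-2}d\xi$. So the added tensor is smooth and vanishes on the singular orbits.
\end{proof}

\subsection{The torsion of an invariant structure}
From now on we abbreviate
\[
S=2\sinh u,\qquad C=2\cosh u,\qquad p=\Theta u',
\]
so that $\nu_\pm=S\pm p$ and
\begin{equation}\label{eq:SC}
S'=\frac{Cp}{\Theta},\qquad C'=\frac{Sp}{\Theta}.
\end{equation}
By Lemma~\ref{lem:smooth}(i), the functions $S$, $p$ and $\nu_\pm$ are smooth on $[0,1]$ and vanish at both endpoints.

\begin{lemma}\label{lem:nijenhuis}
For the metric \eqref{eq:metric}, $|N_J|^2$ is a universal positive multiple of $\nu_+^2/\Theta$. In particular $\mathcal E$ is a universal positive multiple of
\[
E=\int_0^1\frac{\nu_+^2}{\Theta}\,s\,ds .
\]
\end{lemma}

\begin{proof}
The $(1,0)$-forms are spanned by
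\[
\zeta_1=\frac{ds}{\Theta}+i\sigma_1,\qquad\zeta_2=e^{u/2}\sigma_2+ie^{-u/2}\sigma_3 .
\]
The form $d\zeta_1=i\sigma_2\wedge\sigma_3$ has type $(1,1)$, while
\[
d\zeta_2=\tfrac12du\wedge\bar\zeta_2+\tfrac i2\sigma_1\wedge(C\zeta_2-S\bar\zeta_2).
\]
Substituting $du=\frac12p(\zeta_1+\bar\zeta_1)$ and $i\sigma_1=\frac12(\zeta_1-\bar\zeta_1)$, we find that the $(0,2)$-part of $d\zeta_2$ is $\frac14\nu_+\,\bar\zeta_1\wedge\bar\zeta_2$. The forms $\sqrt\Theta\,\zeta_1$ and $\sqrt s\,\zeta_2$ are orthogonal and have constant length, so the claim follows.
\end{proof}

The same calculation shows that $\nu_-$ measures the Nijenhuis tensor of the structure obtained by reversing $J$ on the $(\sigma_2,\sigma_3)$-plane.

\begin{remark}\label{rmk:rossi}
Where $J$ is integrable we have $\Theta u'=-2\sinh u$, so $|u|$ is nonincreasing in $s$. Since $u(0)=0$, an invariant K\"ahler metric on all of $\CP^2$ has $u\equiv0$. On the complement of a ball around $o$, however, there are invariant K\"ahler metrics with $u>0$. The CR structures that they induce on the orbits are Rossi's non-embeddable $3$-spheres \cite{Rossi}. Our initial data will be of this type outside a ball.
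\end{remark}

\section{The evolution equations for invariant structures}\label{s:equations}

\subsection{The reduced system}
By Lemma~\ref{lem:symmetry}(i), a solution with $G$-invariant initial data has the form \eqref{eq:metric} throughout its lifetime.

\begin{prop}\label{prop:system}
For metrics of the form \eqref{eq:metric}, the flow \eqref{eq:acrf} is equivalent to
\begin{subequations}\label{eq:system}
\begin{align}
\partial_tu&=\frac1s(s\Theta u')'+\frac Ss-\frac{CS}{\Theta},\label{eq:u}\\
\partial_t\Theta&=\tfrac12(S^2-p^2)=\tfrac12\nu_+\nu_-.\label{eq:Theta}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Put $f_1^2=\Theta$, $f_2^2=se^u$ and $f_3^2=se^{-u}$, and let $D=f_1\partial_s$ be the derivative with respect to arclength. The Ricci tensor is diagonal by symmetry. Its eigenvalues in the radial and orbit directions are given by the standard formulae
\begin{align*}
R_0&=-\sum_i\frac{D^2f_i}{f_i},\\
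R_i&=-\frac{D^2f_i}{f_i}-\frac{Df_i}{f_i}\left(\frac{Df_j}{f_j}+\frac{Df_k}{f_k}\right)+\frac{f_i^4-(f_j^2-f_k^2)^2}{2f_1^2f_2^2f_3^2}.
\end{align*}
As $J$ pairs the directions $0,1$ and the directions $2,3$, the flow reads
\[
\partial_t\log\Theta=R_0-R_1,\qquad\partial_tu=R_3-R_2 .
\]
We have $f_2f_3=s$, $f_2^2-f_3^2=sS$ and $f_2^4-f_3^4=s^2CS$. Hence
\[
R_2-R_3=-\frac{D(f_1s\,Du)}{f_1s}+\frac{2s^2CS-2\Theta sS}{2\Theta s^2},
\]
which gives \eqref{eq:u}. Using $Ds=f_1$ we also find
\[
\frac{D^2f_2}{f_2}+\frac{D^2f_3}{f_3}=\frac{Df_1}{s}-\frac{\Theta}{2s^2}+\frac{p^2}{2\Theta}.
\]
Therefore
\[
R_1-R_0=\frac{D^2f_2}{f_2}+\frac{D^2f_3}{f_3}-\frac{Df_1}{s}+\frac{\Theta^2-s^2S^2}{2\Theta s^2}=\frac{p^2-S^2}{2\Theta},
\]
which gives \eqref{eq:Theta}.
\end{proof}

\subsection{A reformulation in terms of the torsion}
By \eqref{eq:SC}, equation \eqref{eq:u} can be written as a first-order expression in the torsion in two ways:
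\begin{equation}\label{eq:first}
\partial_tu=\nu_+'-\frac{C\nu_+}{\Theta}+\frac{\nu_+}{s}
=-\nu_-'-\frac{C\nu_-}{\Theta}+\frac{\nu_+}{s}.
\end{equation}
Differentiating \eqref{eq:torsion} and using \eqref{eq:Theta} gives
\begin{equation}\label{eq:nudot}
\partial_t\nu_\pm=C\,\partial_tu\pm\Theta(\partial_tu)'\pm\frac{p\,\nu_+\nu_-}{2\Theta}.
\end{equation}
We first record the gradient structure in these variables.

\begin{lemma}\label{lem:energy}
Any smooth $G$-invariant solution satisfies
\[
\frac{dE}{dt}=-2\int_0^1\left((\partial_tu)^2+(\partial_t\log\Theta)^2\right)s\,ds .
\]
Consequently
\begin{equation}\label{eq:L2}
\int_0^1\bigl(u(s,t)-u(s,0)\bigr)^2s\,ds\le\tfrac12\,tE(0).
\end{equation}
\end{lemma}

\begin{proof}
Since $2p-\nu_+=-\nu_-$, differentiating $E$ gives
\[
\frac{dE}{dt}=\int_0^1\left(2\nu_+(\partial_tu)'+\frac{2C\nu_+}{\Theta}\partial_tu-\frac{\nu_+\nu_-}{\Theta^2}\partial_t\Theta\right)s\,ds .
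\]
Integrate the first term by parts; there is no boundary term because $\nu_+$ vanishes at both ends. The formula then follows from \eqref{eq:first} and \eqref{eq:Theta}. The Cauchy--Schwarz inequality in $t$ gives \eqref{eq:L2}.
\end{proof}

The useful feature of the torsion functions is that they satisfy a triangular system with a coupling term of favourable sign.

\begin{prop}\label{prop:nu}
Along any solution of \eqref{eq:system},
\begin{subequations}
\begin{align}
\partial_t\nu_+&=\Theta\nu_+''+\frac\Theta s\nu_+'+\frac{V_+}{\Theta}\nu_+,\label{eq:nuplus}\\
\partial_t\nu_-&=\Theta\nu_-''+\frac\Theta s\nu_-'+\frac{V_-}{\Theta}\nu_-+\frac{\Theta}{s^2}\nu_+,\label{eq:numinus}
\end{align}
\end{subequations}
where
\begin{align*}
V_+&=C\Theta'+\frac{C\Theta}{s}-C^2-\frac{\Theta^2}{s^2}-\frac12p\nu_+,\\
V_-&=-C\Theta'+\frac{C\Theta}{s}-C^2+\frac12p\nu_- .
\end{align*}
\end{prop}

\begin{proof}
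The first expression in \eqref{eq:first} gives
\[
\Theta(\partial_tu)'+C\partial_tu=\Theta\nu_+''+\frac\Theta s\nu_+'+\frac{\nu_+}{\Theta}\left(C\Theta'-Sp-\frac{\Theta^2}{s^2}+\frac{C\Theta}{s}-C^2\right).
\]
Substituting this in \eqref{eq:nudot} and using $\frac12\nu_--S=-\frac12\nu_+$ yields \eqref{eq:nuplus}.

The second expression in \eqref{eq:first} gives
\[
-\Theta(\partial_tu)'+C\partial_tu=\Theta\nu_-''+\frac{\nu_-}{\Theta}\left(Sp-C\Theta'-C^2\right)-\frac\Theta s\nu_+'+\frac{C\nu_+}{s}+\frac{\Theta}{s^2}\nu_+ .
\]
By \eqref{eq:SC} we have $\nu_+'=2S'-\nu_-'=C(\nu_+-\nu_-)/\Theta-\nu_-'$, so
\[
-\frac\Theta s\nu_+'+\frac{C\nu_+}{s}=\frac\Theta s\nu_-'+\frac{C\nu_-}{s}.
\]
Substituting in \eqref{eq:nudot} and using $S-\frac12\nu_+=\frac12\nu_-$ yields \eqref{eq:numinus}.
\end{proof}

\subsection{Preservation of positivity}
The potentials $V_\pm/\Theta$ are singular at $s=0$ and $s=1$, but the smooth extension conditions force the singularities to have the right sign.

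\begin{proof}[Proof of Theorem~\ref{mthm:positive}]
We have already noted that invariance is preserved. Fix $T$ less than the maximal existence time. By Lemma~\ref{lem:smooth}(i), $V_\pm$ are continuous on $[0,1]\times[0,T]$. At both endpoints $C=2$ and $p=0$. At $s=0$ we have $\Theta'=\Theta/s=1$, and at $s=1$ we have $\Theta'=-1$ and $\Theta=0$. Hence
\[
V_+|_{s=0}=-1,\qquad V_+|_{s=1}=-6,\qquad V_-|_{s=0}=-4,\qquad V_-|_{s=1}=-2 .
\]
So $V_\pm<0$ near both endpoints, and there is a constant $K$ with $V_\pm/\Theta<K$ on $(0,1)\times[0,T]$.

The function $e^{-Kt}\nu_+$ vanishes at $s=0,1$ and is nonnegative at $t=0$. If it had a negative minimum, this would be attained at a point with $0<s<1$ and $t>0$. There its $t$-derivative would be nonpositive, whereas \eqref{eq:nuplus} shows that it is positive. Thus $\nu_+\ge0$. The last term of \eqref{eq:numinus} is then nonnegative, and the same argument gives $\nu_-\ge0$.

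By Remark~\ref{rmk:rossi}, $\nu_+$ does not vanish identically at $t=0$. The strong maximum principle, applied to \eqref{eq:nuplus} on compact subintervals of $(0,1)$, gives $\nu_+>0$ for $0<s<1$ and $t>0$. Hence $4\sinh u=\nu_++\nu_->0$ there. Finally, $\partial_t\Theta\ge0$ by \eqref{eq:Theta}.
\end{proof}

\section{An a priori estimate near the fixed point}\label{s:estimate}

\subsection{A flux identity}
For a positive solution we define, on $0<s<1$,
\[
y=\sqrt{\tanh\tfrac12u},\qquad q=\frac pS,\qquad F=(1+q)\,y=\frac{y\,\nu_+}{S}.
\]
Positivity means that $0<y<1$ and $-1\le q\le1$, so $0\le F\le2y$. We have $dy/du=y/S$, and therefore
\begin{equation}\label{eq:yq}
y'=\frac{q\,y}{\Theta},\qquad\partial_t\Theta=\tfrac12S^2(1-q^2).
\end{equation}

\begin{lemma}\label{lem:flux}
Any positive solution satisfies
\begin{equation}\label{eq:flux}
F'=\partial_ty+\left(\frac1\Theta-\frac1s\right)F+\frac{(C-1)(1-q^2)\,y}{\Theta}.
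\end{equation}
\end{lemma}

\begin{proof}
The $u$-derivative of $y/S$ is $(1-C)y/S^2$, so
\[
F'=\frac yS\,\nu_+'+\frac{(1-C)\,qF}{\Theta}.
\]
Multiplying the first expression in \eqref{eq:first} by $y/S$ gives
\[
\frac yS\,\nu_+'=\partial_ty+\frac{CF}{\Theta}-\frac Fs .
\]
It remains to note that $C+(1-C)q=1+(C-1)(1-q)$ and that $(1-q)F=(1-q^2)y$.
\end{proof}

This identity is the reason for choosing $y$. The second term on the right of \eqref{eq:flux} is nonpositive wherever $\Theta\ge s$. The third contains the same factor $1-q^2$ as $\partial_t\Theta$, and so its integral in time can be bounded using the monotonicity of $\Theta$.

\subsection{Proof of Theorem~\ref{mthm:estimate}}
Since $y<1$ we may assume that $2\delta\le T$. Throughout the proof $0<s\le\delta$. By \eqref{eq:yq}, $\Theta$ is nondecreasing in $t$, so $\Theta\ge s$ for all $t\in[0,T]$.

\smallskip\noindent
\emph{Step 1: the source term.}
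Define
\[
\mu=S^2(1-q^2)\,\frac{s^2}{\Theta^2}=-2s^2\,\partial_t\!\left(\frac1\Theta\right)\ge0 .
\]
Then
\begin{equation}\label{eq:mu}
\int_0^T\mu(s,t)\,dt\le\frac{2s^2}{\Theta(s,0)}\le2s .
\end{equation}
We have $y^2=S/(C+2)$ and $C\le2+S$. Hence
\[
(C-1)^2y^2\le S(C-1)\le S(1+S),
\]
and so $(C-1)y\le S^{1/2}+S$. Both $1-q^2$ and $s/\Theta$ lie in $[0,1]$, so
\[
S^{1/2}(1-q^2)\frac s\Theta\le\mu^{1/4},\qquad S(1-q^2)\frac s\Theta\le\mu^{1/2}.
\]
Thus \eqref{eq:flux} implies
\begin{equation}\label{eq:fluxineq}
F'\le\partial_ty+\frac{\mu^{1/4}+\mu^{1/2}}{s}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the total flux.}
Let $\overline F(s)=\int_0^TF(s,t)\,dt$. We integrate \eqref{eq:fluxineq} in $t$, using $0<y<1$ for the first term and H\"older's inequality with \eqref{eq:mu} for the others. This gives
\[
\overline F{}'(s)\le1+\frac{T^{3/4}(2s)^{1/4}+T^{1/2}(2s)^{1/2}}{s}.
\]
The solution is smooth at $o$ on $[0,T]$, so $y\to0$ uniformly in $t$ as $s\to0$. Since $F\le2y$, it follows that $\overline F(s)\to0$. Integrating from $0$ and using $2s\le T$, we obtain
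\begin{equation}\label{eq:Fbar}
\overline F(s)\le s+4T^{3/4}(2s)^{1/4}+2T^{1/2}(2s)^{1/2}\le7T\left(\frac{2s}{T}\right)^{1/4}.
\end{equation}

\smallskip\noindent
\emph{Step 3: recovering $y$.}
As $q\le\frac12(1+q)$, the first equation in \eqref{eq:yq} gives
\[
y'\le\frac{F}{2\Theta}\le\frac F{2s}.
\]
Using $y(0,t)=0$ once more, together with \eqref{eq:Fbar}, we conclude that
\[
\int_0^Ty(\delta,t)\,dt\le\int_0^\delta\frac{\overline F(s)}{2s}\,ds\le14\,T\left(\frac{2\delta}{T}\right)^{1/4}.
\]
This proves the theorem. \qed

\section{Finite-time singularities}\label{s:singular}

\subsection{The initial data}
Fix $r$ and $U$ as in Theorem~\ref{mthm:singular}. Choose $a\in(0,\frac14]$ such that $\{s\le2a\}\subset U$, and choose $\kappa$ such that
\begin{equation}\label{eq:kappa}
4<\kappa\le5,\qquad r\left(1-\frac4\kappa\right)<4 .
\end{equation}
The data depend on two further parameters $\eta\in(0,\frac16]$ and $\delta\in(0,\frac a2]$. In this section $K$ denotes constants that may depend on $r$, $a$ and $\kappa$, but not on $\eta$ or $\delta$.

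Choose smooth functions $\Theta_0$ and $q_0$ on $(0,1)$ as follows.
\[
\begin{array}{c|c|c}
\text{interval}&\Theta_0&q_0\\[2pt]\hline
\rule{0pt}{12pt}(0,\delta/2]&\Theta_0=s&q_0=\frac12\\[3pt]
{}[\delta/2,\delta]&s\le\Theta_0\le\kappa s&\frac12\le q_0\le1\\[3pt]
{}[\delta,a]&\Theta_0=\kappa s&q_0=1\\[3pt]
{}[a,2a]&s(1-s)\le\Theta_0\le\kappa s&-1\le q_0\le1\\[3pt]
{}[2a,1)&\Theta_0=s(1-s)&q_0=-1
\end{array}
\]
Define $y_0$ by
\[
y_0'=\frac{q_0\,y_0}{\Theta_0},\qquad y_0(a)=\eta .
\]
We will see that $y_0\le\frac12$, so we can define $u_0>0$ by $\tanh\frac12u_0=y_0^2$. Let $g_0$ be the metric \eqref{eq:metric} given by $(\Theta_0,u_0)$, and let $J_0$ be its almost complex structure.

\begin{lemma}\label{lem:data}
The metric $g_0$ is smooth on $\CP^2$ and positive, and $\frac1{10}\gfs\le g_0\le10\,\gfs$. The structure $J_0$ is integrable on $\{s\ge2a\}$, and
\[
\|N_{J_0}\|_{L^r}\le K\eta^2,\qquad E(0)\le K\eta^4 .
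\]
\end{lemma}

\begin{proof}
On $[\delta,a]$ we have $y_0=\eta(s/a)^{1/\kappa}$. On $[\delta/2,\delta]$ the function $y_0$ is increasing, and on $(0,\delta/2]$ it is a constant multiple of $s^{1/2}$. On $[a,2a]$ it grows by a factor of at most
\[
\exp\int_a^{2a}\frac{ds}{s(1-s)}=\frac{2(1-a)}{1-2a}\le3,
\]
and on $[2a,1)$ it is a constant multiple of $(1-s)/s$. Therefore
\begin{equation}\label{eq:y0}
y_0\le3\eta\le\tfrac12\quad\text{on }(0,1),\qquad y_0\le3\eta\,(s/a)^{1/\kappa}\quad\text{on }(0,2a].
\end{equation}
The explicit forms of $y_0$ near the endpoints show that $u_0/(s(1-s)^2)$ is smooth on $[0,1]$. So $g_0$ is smooth by Lemma~\ref{lem:smooth}(ii). The comparison with $\gfs$ follows from
\[
1\le\frac{\Theta_0}{s(1-s)}\le10,\qquad1\le e^{u_0}=\frac{1+y_0^2}{1-y_0^2}\le\frac53 .
\]

By construction $\Theta_0u_0'=q_0S$, so $\nu_\pm=(1\pm q_0)S\ge0$ and $g_0$ is positive. On $[2a,1)$ we have $\nu_+=0$, so $J_0$ is integrable there by Lemma~\ref{lem:nijenhuis}. On $(0,2a]$ we have
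\[
\nu_+\le2S=\frac{8y_0^2}{1-y_0^4}\le10y_0^2,\qquad\Theta_0\ge\frac s2 .
\]
Hence \eqref{eq:y0} gives $\nu_+^2/\Theta_0\le K\eta^4s^{4/\kappa-1}$. The bound on $E(0)$ is immediate. For the $L^r$ bound, note that
\[
\int_0^1\left(\frac{\nu_+^2}{\Theta_0}\right)^{r/2}s\,ds\le K\eta^{2r}\int_0^{2a}s^{1-\frac r2(1-4/\kappa)}\,ds,
\]
and that the last integral is finite by \eqref{eq:kappa}.
\end{proof}

\subsection{A lower bound near the fixed point}
Let $g(t)$ be the solution starting at $g_0$. It is positive by Theorem~\ref{mthm:positive}.

\begin{lemma}\label{lem:lower}
There is $t_*>0$, independent of $\eta$ and $\delta$, such that
\[
y(\delta,t)\ge\frac\eta2\left(\frac\delta a\right)^{1/\kappa}\qquad\text{whenever }0\le t<\min\{t_*,T(J_0)\}.
\]
\end{lemma}

\begin{proof}
On $I=[a/2,a]$ we have $u_0\ge2y_0^2\ge2^{1-2/\kappa}\eta^2\ge\sqrt2\,\eta^2$. If $u(\cdot,t)<\eta^2$ on all of $I$, then \eqref{eq:L2} and Lemma~\ref{lem:data} give
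\[
(\sqrt2-1)^2\eta^4\cdot\tfrac38a^2\le Kt\eta^4 .
\]
This is impossible for $t$ less than some $t_*>0$ that is independent of $\eta$ and $\delta$. So for each such $t$ there is $s_t\in I$ with $u(s_t,t)\ge\eta^2$. At this point
\[
y(s_t,t)^2\ge\tanh\tfrac12\eta^2\ge\tfrac14\eta^2 .
\]
By Theorem~\ref{mthm:positive}, $\Theta\ge\Theta_0=\kappa s$ on $[\delta,a]$, and $q\le1$. Hence \eqref{eq:yq} gives $(\log y)'\le1/(\kappa s)$ on that interval. Integrating from $\delta$ to $s_t\le a$ proves the lemma.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{mthm:singular}]
By Lemma~\ref{lem:data} we can fix $\eta$ so small that (i) and (ii) hold for every $\delta\in(0,\frac a2]$.

Let $0<T<\min\{t_*,T(J_0)\}$. The solution is smooth and positive on $[0,T]$, and $\Theta_0\ge s$ on $(0,\delta]$. Theorem~\ref{mthm:estimate} and Lemma~\ref{lem:lower} therefore give
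\[
\frac\eta2\left(\frac\delta a\right)^{1/\kappa}\le14\left(\frac{2\delta}{T}\right)^{1/4}.
\]
Since $T$ was arbitrary, it follows that
\begin{equation}\label{eq:time}
\min\{t_*,T(J_0)\}\le2\left(\frac{28}{\eta}\right)^4a^{4/\kappa}\,\delta^{1-4/\kappa}.
\end{equation}
The right-hand side tends to $0$ with $\delta$ because $\kappa>4$. Choose $\delta$ so that it is less than both $t_*$ and $\epsilon$. Then the minimum on the left must be $T(J_0)$, and $T(J_0)<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:products}]
Take the product of a structure from Theorem~\ref{mthm:singular} with the complex structure of $X$. The Nijenhuis tensor of the product is pulled back from $\CP^2$, so its $L^r$ norm only changes by the factor $\mathrm{Vol}(X)^{1/r}$. The bound on the existence time follows from Lemma~\ref{lem:symmetry}(ii). For the last claim take $X=\CP^{n-2}$.
\end{proof}

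\section{Comparisons with other geometric flows}\label{s:comparison}

\noindent
\textbf{Harmonic map heat flow.}
Theorem~\ref{mthm:singular} resembles the results of Coron--Ghidaglia \cite{CG} and Chen--Ding \cite{CD} on blow-up of harmonic map heat flow in dimensions at least three. Their singularities are forced by the topology of the initial map. Here the space of compatible structures is contractible, and $J_0$ can be deformed to the Fubini--Study structure. The singularity arises instead because $J$ also determines the metric of the domain. Nonzero torsion increases $\Theta$, and a larger $\Theta$ transmits the value of $u$ towards the fixed point with less loss.

\medskip\noindent
\textbf{Symplectic curvature flow and Calabi flow.}
In symplectic curvature flow \cite{ST} the form $\omega$ also moves, in the direction of the Chern--Ricci form. The function $\Theta$ then satisfies a diffusion equation rather than the ODE \eqref{eq:Theta}, so our argument does not apply to that flow. Calabi flow is complementary to \eqref{eq:acrf}, since it moves only among the K\"ahler structures that \eqref{eq:acrf} leaves fixed. A finite-time singularity of Calabi flow was recently constructed on $\CP^{10}$ \cite{OpenAI}.

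\medskip\noindent
\textbf{Laplacian flow.}
In \cite{HN} the cohomogeneity-one analysis produces solitons, which are candidate models for singularities. Here it produces singularities on a compact manifold directly, but supplies no model, and we do not know whether they are of Type I. We also do not know whether singularities occur on every compact symplectic $4$-manifold, or from initial data that are $C^0$-close to a K\"ahler structure.

\end{document}
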